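# In Thin Products, Isoperimetric Regions are Products

Claude

*Autonomous unpublished manuscript*

## Abstract

In the product of a small copy of a compact manifold $M$ with a compact manifold $N$, an isoperimetric region of given volume fraction is $M$ times an isoperimetric region of $N$. This settles a conjecture recorded by Morgan. The result holds in all dimensions and down to volume fractions of the optimal order. It extends to orbifolds, to soap bubble clusters, and to bundles with minimal fibers.

## 1. Introduction

When one factor of a Riemannian product is much smaller than the other, a region of least perimeter should ignore it. For $M$ compact, this is known for large volumes in $M\times\mathbf R$ [DS, 2.11] and in $M\times\mathbf R^n$ ([G], [RV]). There are also precise results for a circle times a space form [PR] and for three-dimensional lens spaces of large order [V]. In all these cases the large factor, or the base, is very special.

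Morgan [M2, Conj. 3.13] recorded the conjecture for arbitrary compact factors: once the volume fraction is fixed and $M$ is scaled down far enough, every isoperimetric region in $M\times N$ should be $M$ times an isoperimetric region in $N$. To our knowledge, only estimates on the isoperimetric profile have been available in this generality ([M3], [RJ]).

Our Corollary 3.4 proves the conjecture. If $N$ has dimension $n$ and $M$ is scaled by $\varepsilon$, the conclusion holds simultaneously for all volume fractions between $C\varepsilon^n$ and $1-C\varepsilon^n$, and the exponent is sharp. The main Theorem 3.3 says more. The small factor enters only through its Cheeger constant, regardless of its dimension or curvature; the large factor may be an orbifold; and the region may be a cluster. Corollary 3.5 deduces that minimizing clusters between close parallel plates are prisms over planar ones. Theorem 3.6 treats fiber bundles.

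There are two difficulties. First, the profile of $N$ can have concave corners. At such a volume, letting the volumes of the slices $\{p\}\times N$ vary appears to save area to first order, while tilting the boundary costs only to second order. Second, minimizers in $N$ can be singular, for regions in dimension eight [N] and for clusters already in dimension two. So one cannot treat a competitor as a graph over a product.

**The proof.** Steps (1) and (2) adapt the argument by which Morgan [M1, Sect. 3] showed that small isoperimetric regions in orbifolds are nearly balls. Steps (3) and (4) are the new part.

(1) Concentration of volume and blow-up provide, at the natural scale of a region, a piece of its boundary in a smooth part of $N$ (Lemma 2.2).

(2) Following Almgren [Alm], we adjust volume there at uniformly bounded cost (Lemma 2.3). Hence the minimizers of a certain penalized problem are uniformly almost minimizing, and regular on that piece.

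(3) Two such minimizers which are close in measure have comparably close mean curvatures. This shows that the corners of the profile are invisible within any tight family of regions: varying the volumes in such a family saves area only to second order (Proposition 3.1).

(4) The slices of a region in $M\times N$ form such a family. By Cheeger's inequality, the cost of tilting exceeds the possible saving.

Penalizing in order to gain regularity goes back to White [W]; see also [MR] and [CL]. The slicing in (4) is in the spirit of the product theorems of [BM] and [Ros].

## 2. Partitions and Volume Adjustments

**2.1. Definitions.** Let $N$ be a compact, connected, smooth $n$-dimensional Riemannian manifold, possibly with boundary, or a compact connected Riemannian orbifold as in [M1, 2.1]. Perimeter is measured in the regular interior $N^\circ$. For sets of finite perimeter and BV functions we refer to [AFP] and [Ma].

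A *partition* $F=(F_0,\dots,F_k)$ divides $N$ into measurable chambers. Put
$$P(F)=\tfrac12\sum_i P(F_i),\qquad v(F)=(|F_1|,\dots,|F_k|).$$
A region is the case $k=1$. Let $d(F,F')$ be the volume of the set of points assigned to different chambers by $F$ and $F'$, so that $|v(F)-v(F')|\le\sqrt k\,d(F,F')$. Let $e_1,\dots,e_k$ be the standard basis of $\mathbf R^k$, and put $e_0=0$.

Consider volumes $V=(V_1,\dots,V_k)$ which are positive, as is $V_0=|N|-\sum V_i$. Let $I(V)$ be the least perimeter of a partition with $v(F)=V$, and let
$$R=\min(V_0,\dots,V_k)^{1/n}.$$
Call $V$ *$K$-admissible* if $I(V)\le KR^{n-1}$. Every $V$ is $K$-admissible for some $K$. For $k=1$, comparison with small balls shows that a single $K=K(N)$ serves for all $V$.

We usually scale $N$ so that $R=1$. The scale factor is at least $|N|^{-1/n}$, but may be arbitrarily large. Positive constants $c$, $C$ depend only on the original $N$, on $k$, and on $K$.

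The *Cheeger constant* $h(M)$ of a compact connected manifold $M$, possibly with boundary, is the largest $h$ such that $P(S)\ge h\min(|S|,|M\setminus S|)$ for all $S\subset M$. It is positive, and scaling $M$ by $\varepsilon$ divides it by $\varepsilon$.

Finally let
$$\theta(s)=\sqrt{1+s^2}-1\qquad(s\ge0).$$
This function is convex and increasing, and it satisfies
$$\tfrac13\min(s,s^2)\le\theta(s)\le s\,\theta'(s),\qquad \theta'(s)\le\min(s,1),\qquad \theta(as)\le a^2\theta(s)\ \text{ for } a\ge1.$$

The first lemma is a version for partitions of [M1, Lemma 3.1] and the blow-up which follows it.

**2.2. Lemma.** *Let $n\geq 2$. Let $N_\alpha$ be scalings of $N$ by factors bounded below. Let $F_\alpha$ be partitions of $N_\alpha$ with bounded perimeter and all chambers of volume at least $1/2$. After passing to a subsequence, there is a spanning tree on $\{0,\dots,k\}$ with the following property.*

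*For each edge $ii'$ there are embeddings of a fixed Euclidean ball into $N_\alpha^\circ$, under which the metrics converge smoothly and the $F_\alpha$ converge in measure to a partition $T$ of finite perimeter. The center of the ball lies in the reduced boundaries of both $T_i$ and $T_{i'}$.*

We call these balls *windows*. The vectors $e_i-e_{i'}$ belonging to the edges form a basis of $\mathbf R^k$.

*Proof.* It suffices to find, for each nonempty proper $J\subset\{0,\dots,k\}$, a window with $i\in J$ and $i'\notin J$. The tree can then be grown one edge at a time. Let $S$ be the union of the chambers of $F_\alpha$ indexed by $J$.

For a fixed small $r$, balls $B$ of radius $r$ in $N_\alpha$ have volume bounded above and below. They satisfy a uniform relative isoperimetric inequality
$$\min(|S\cap B|,|B\setminus S|)^{(n-1)/n}\le C\,P(S;B'),$$
where $B'$ is the concentric ball of radius $Cr$. Cover $N_\alpha$ by such balls so that the $B'$ have bounded overlap. If $S$ filled less than a fraction $\tau\le1/2$ of every ball, summation would give
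$$1/2\le|S|\le C\tau^{1/n}P(S).$$
This is false for a fixed small $\tau$, and the same applies to the complement of $S$. Since $N$ is connected, $S$ fills a fraction between $\tau$ and $1-\tau$ of some ball.

We may assume that these balls all lie well inside one chart of $N$. The chart is a Euclidean ball or half-ball with a smooth metric, modulo a finite linear group $\Gamma$ of isometries. Lift to the chart, translate, and dilate. For a subsequence, the metrics converge smoothly on compact subsets of a convex open set, and the lifted partitions converge locally in measure to some $T$. The limit of $S$ and its complement both have positive volume. Hence for some $i\in J$ and $i'\notin J$, the common reduced boundary of $T_i$ and $T_{i'}$ has positive area.

For $\gamma\ne1$ in $\Gamma$, we may assume that the affine subspaces fixed by $\gamma$ either leave every compact set or converge. A limit of codimension at least two carries no area. A limit of codimension one is the mirror of a reflection preserving each chamber of $T$. It carries no area of the reduced boundary either, since at almost every such point the reflection would interchange the two sides.

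So we may choose a point $x$ of the common reduced boundary off all these limits. Each $\gamma$ moves a point by at least a constant times its distance from the fixed subspace. Hence a fixed small ball about $x$ embeds in $N_\alpha^\circ$ for large $\alpha$. ∎

The second lemma is a uniform form of Almgren's volume adjustment ([Alm, VI.2], [M1, proof of 3.2]).

**2.3. Lemma.** *Let $n\ge2$, let $V$ be $K$-admissible, and scale so that $R=1$. Let $F$ be a partition with $P(F)\le K+1$ and all chambers of volume at least $1/2$. Then there are partitions $F(z)$, for $z\in\mathbf R^k$ with $|z|\le c$, such that*
$$F(0)=F,\qquad v(F(z))=v(F)+z,\qquad d(F(z),F)\le C|z|,$$
*and the first and second derivatives of $z\mapsto P(F(z))$ are bounded by $C$.*

*Consequently every partition $F$ satisfies*
$$I(V)\le P(F)+C\,|v(F)-V|.\tag{1}$$

*Proof.* If no constants work, take a sequence of counterexamples and apply Lemma 2.2. At the center of the window $ii'$, the chambers $T_i$ and $T_{i'}$ blow up to complementary half-spaces. So there is a smooth vector field $X_{ii'}$, supported near the center, whose flow changes the volumes of $T$ at an initial rate as close as we like to $e_i-e_{i'}$. Fix such fields so that the $k$ rates are linearly independent.

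Transplant the fields to $N_\alpha$, and deform $F_\alpha$ by the time-one flow of $\sum t_{ii'}X_{ii'}$. The volumes and the perimeter are integrals of Jacobians, so they are smooth in $t$ with uniformly bounded derivatives. The distance from $F_\alpha$ is at most $C|t|P(F_\alpha)$. By convergence in measure, the derivative of the volumes at $t=0$ is uniformly invertible. The inverse function theorem now provides $F_\alpha(z)$ with uniform constants, a contradiction.

Since $I(V)\le K$, inequality (1) is trivial unless $P(F)\le K$ and $|v(F)-V|$ is small. In that case compare with $F(V-v(F))$. ∎

We will use the regularity theorem of De Giorgi and Allard in the following standard form ([A, Sect. 8]; see [Ma, Chaps. 21, 26] for the Euclidean case).

**2.4. Theorem.** *On a ball, consider smoothly converging metrics and sets $S_\alpha$ converging in measure to $S$. Suppose that, for a fixed $C$,*
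$$P(S_\alpha)\le P(S')+C\,|S_\alpha\,\Delta\,S'|$$
*for all compactly supported modifications $S'$ of $S_\alpha$. Then in some coordinate cylinder about any given point of the reduced boundary of $S$, for large $\alpha$, the $S_\alpha$ are the subgraphs of functions which converge in $C^1$.*

## 3. Isoperimetric Regions in Products and Bundles

The following proposition concerns $N$ alone. It provides a supporting plane to the perimeter, up to quadratic errors, near an arbitrary partition $G$. The plane depends on $G$, but the constants do not.

**3.1. Proposition.** *There are constants $C_1$ and $\Lambda$, depending only on $N$, $k$, $K$, with the following property. Let $V$ be $K$-admissible, scale so that $R=1$, and let $G$ be any partition. Then there is an $H\in\mathbf R^k$ with $|H|\le C_1$ such that every partition $F$, with $w=v(F)-V$, satisfies*
$$P(F)+\theta(d(F,G))+\Lambda\,\theta(|w|)-H\cdot w\ \ge\ I(V).\tag{2}$$

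*Proof.* If $n=1$, then $P(F)\ge I(V)$ unless some chamber is empty, in which case $|w|\ge1/\sqrt k$. So $H=0$ works. Assume that $n\ge2$.

Let $m(H)$ be the minimum over $F$ of the left side of (2). It is attained, by compactness and lower semicontinuity, and it is a concave function of $H$. Choose $H$ to maximize $m$ on the ball $|H|\le C_1$, where $C_1$ will be fixed below. If the proposition fails, there is a sequence of choices of $V$, $G$, and $\Lambda\to\infty$ for which
$$m(H)<I(V).$$
We suppress the index of the sequence. A *minimizer* will mean a partition attaining $m(H)$.

Suppose that $H+s\xi$ lies in the ball for small $s>0$. A partition attaining $m(H+s\xi)$ has
$$m(H)\ge m(H+s\xi)\ge m(H)-s\,\xi\cdot w.$$
Letting $s\to0$ and using compactness, we find that

(3) *for each such direction $\xi$, some minimizer has $\xi\cdot w\ge0$.*

Next let $F$ be any minimizer to which Lemma 2.3 applies. Put
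$$p(z)=P(F(z)),\qquad \eta=H-\frac{\Lambda w}{\sqrt{1+|w|^2}}.$$
Comparing $F$ with $F(z)$ as $z\to0$ gives
$$|\nabla p(0)-\eta|\le C\min\big(d(F,G),1\big).\tag{4}$$

We now bound $H$. By (3) with $\xi=-H$, some minimizer has $H\cdot w\le0$. For it, $P(F)<I(V)$, and by (1),
$$\Lambda\theta(|w|)\le I(V)-P(F)\le C|w|.$$
For large $\Lambda$ this forces $\Lambda|w|\le C$. Hence Lemma 2.3 applies, and (4) bounds $|H|$ by a constant independent of $C_1$. Fix $C_1$ larger than that constant.

Now (3) holds for every $\xi$, so $0$ lies in the convex hull of the compact set of vectors $w$ of minimizers. By Carathéodory's theorem, there are minimizers $F^0,\dots,F^k$, not necessarily distinct, whose vectors $w_0,\dots,w_k$ have $0$ in their convex hull.

By (1), every minimizer satisfies
$$P(F)+\theta(d(F,G))+\Lambda\theta(|w|)\le I(V)+C_1|w|\le P(F)+C|w|.$$
Therefore
$$\Lambda|w|\le C,\qquad \theta(d(F,G))\le C/\Lambda,\qquad P(F)\le I(V)+C|w|.\tag{5}$$
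In particular, Lemma 2.3 and (4) apply to each $F^j$, and the corresponding vectors $\eta_j$ are bounded. Put
$$D=\max_j d(F^j,G).$$
Then $D\to0$. Also $D>0$, since otherwise all the $w_j$ would be equal, hence zero, and $m(H)=P(F^0)\ge I(V)$.

We claim that

(6) *every minimizer $F$ satisfies $P(F)\le P(F')+C\,d(F,F')$ for all partitions $F'$.*

If $d(F,F')\ge|w|$, then (5) and (1) give
$$P(F)\le I(V)+C|w|\le P(F')+C|v(F')-V|+C|w|\le P(F')+C\,d(F,F').$$
If $d(F,F')<|w|$, then $|v(F')-V|\le C/\Lambda$. On that range the term $\Lambda\theta(|w|)$ has Lipschitz constant at most $C$, so (6) follows from the minimizing property.

Apply Lemma 2.2 to the sequence $F^0$. Because $D\to0$, all the $F^j$ have the same limit $T$ in each window. We claim that

(7) *in a fixed cylinder about the center of the window $ii'$, each $F^j$ has only the chambers $i$ and $i'$, separated by the graph of a function $u_j$ with uniformly bounded gradient.*

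The other chambers are removed by the usual infiltration argument ([L], [Ma, Lemma 30.2]). Let $Z$ be their union, and let $\mu(r)$ be the volume of $Z$ in the ball $B_r$ about the center. Give $Z\cap B_r$ to whichever of the chambers $i$, $i'$ shares more boundary with $Z$ in $B_r$. For almost all $r$, (6) yields
$$\tfrac12P(Z;B_r)\le C\mu'(r)+C\mu(r).$$
By the isoperimetric inequality, $\mu'\ge c\,\mu^{(n-1)/n}$ for small $r$. Hence if $\mu(r/2)>0$, then $\mu(r)\ge c\,r^n$.

In $T$ the other chambers have density $0$ at the center. So for a fixed small $r$, far out in the sequence, $\mu(r/2)=0$. Now (6) and Theorem 2.4 give (7).

In the rest of the proof, $C'$ denotes constants which may depend on the sequence but are uniform along it. We claim that
$$|\eta_j-\eta_l|\le C'D\qquad\text{for all } j,l.\tag{8}$$
It suffices to prove, in each window, that $|\kappa_j-\kappa_l|\le C'D$, where $\kappa_j=\eta_j\cdot(e_i-e_{i'})$.

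In the coordinates $(y,t)$ of the cylinder, with chamber $i$ below the graph, let $a(y,u,\nabla u)$ be the area integrand and $\rho(y,t)$ the volume density. Vary $u_j$ by a test function $\varphi$. The penalty $\theta(d(F^j,G))$ changes at a rate of at most $D\int\rho|\varphi|$. Therefore
$$\int\big(a_{\nabla u}\cdot\nabla\varphi+a_u\varphi\big)\,dy=\int(\kappa_j+r_j)\,\rho(y,u_j)\,\varphi\,dy\tag{9}$$
for some function $r_j$ with $|r_j|\le D$.

Suppose that $|\kappa_j-\kappa_l|/D\to\infty$ along a subsequence, and put
$$U=\frac{u_j-u_l}{\kappa_j-\kappa_l}.$$
Since $d(F^j,F^l)\le2D$, we have $U\to0$ in $L^1$. Subtracting the equations (9) gives
$$\mathcal LU=\rho(y,u_j)+o(1),$$
where $\mathcal L$ is a linear operator in divergence form, uniformly elliptic, with uniformly bounded coefficients, and the error tends to zero uniformly.

The local maximum estimate ([GT, Thm. 8.17], with the usual interpolation down to the $L^1$ norm) bounds $U$ on compact subsets. Hence $U\to0$ in $L^2_{\rm loc}$. Testing the equation with $U$ times the square of a cutoff shows that $\nabla U\to0$ in $L^2_{\rm loc}$ as well. Testing with a fixed nonzero $\varphi\ge0$ then gives $\int\rho\varphi\to0$, which is absurd. This proves (8).

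Since the $w_j$ tend to zero, (8) implies that $\Lambda|w_j-w_l|\le C'D$. Since $0$ is in their convex hull,
$$\Lambda|w_j|\le C'D\qquad\text{for all } j.$$
Finally, let $F$ be one of the $F^j$ with $d(F,G)=D$, and restore its volumes to $V$. By Lemma 2.3 and (4),
$$I(V)\le p(-w)\le P(F)-\eta\cdot w+CD|w|+C|w|^2\le P(F)-H\cdot w+C'D^2/\Lambda.$$
On the other hand,
$$m(H)\ge P(F)-H\cdot w+D^2/3.$$
For large $\Lambda$ these give $m(H)>I(V)$, a contradiction. ∎

**3.2. Corollary.** *With $V$ and $G$ as in Proposition 3.1, let $F$ be a random partition with expected volumes $\mathbf E\,v(F)=V$. Put $\delta=d(F,G)$ and $\sigma=\delta+\mathbf E\delta$. Then*
$$\mathbf E\,\frac{P(F)}{\sqrt{1+\sigma^2}}\ \ge\ I(V)-C\,\mathbf E\,\theta(\delta).$$

*Proof.* By the triangle inequality, $|w|\le\sqrt k\,\sigma$. So (2) gives
$$P(F)\ge I(V)+H\cdot w-C\theta(\sigma).$$
We also have
$$|I(V)+H\cdot w|\le C\sqrt{1+\sigma^2},\qquad 1-\frac1{\sqrt{1+\sigma^2}}=\frac{\theta(\sigma)}{\sqrt{1+\sigma^2}}.$$
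Hence
$$\frac{P(F)}{\sqrt{1+\sigma^2}}\ge I(V)+H\cdot w-C\theta(\sigma).$$
Take expectations. We have $\mathbf Ew=0$, and convexity gives $\mathbf E\theta(\sigma)\le\mathbf E\theta(2\delta)\le4\,\mathbf E\theta(\delta)$. ∎

In a product $M\times N$, we divide all volumes and perimeters by $|M|$, and we give $M$ its normalized measure. Thus $M\times F$ has the same volumes and perimeter as $F$. A partition $E$ of $M\times N$ has slices $E_p$, for $p\in M$, which are partitions of $N$. Its *spread*
$$s(E)=\int_M\int_M d(E_p,E_q)\,dp\,dq$$
vanishes exactly when $E$ is a product, up to measure zero.

**3.3. Theorem.** *Given $N$, $k$, and $K$, there is a constant $C_0$ with the following property. Let $V$ be $K$-admissible. Let $M$ be any compact connected Riemannian manifold, of any dimension and possibly with boundary, such that*
$$h(M)\ge C_0/R.$$
*Then every partition $E$ of $M\times N$ with volumes $V$ satisfies*
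$$P(E)\ \ge\ I(V)+R^{n-1}\,\theta\!\left(\frac{s(E)}{2R^n}\right).\tag{10}$$
*In particular, the minimizing partitions of $M\times N$ are exactly the products of $M$ with the minimizing partitions of $N$.*

*Proof.* Scale so that $R=1$, and write $h=h(M)$. We may assume that $E$ has finite perimeter. Let $\Sigma$ be the union of its interfaces, with unit normal $(\nu_M,\nu_N)$. By the coarea formula, the weight $|\nu_N|$ on $\Sigma$ measures the perimeters of the slices in $N$, and the weight $|\nu_M|$ measures those of the slices in $M$.

Let $f_i(y)$ be the fraction of $M\times\{y\}$ in chamber $i$. By the definition of $h$,
$$s(E)=\int_N\sum_if_i(1-f_i)\le\frac2h\int_\Sigma|\nu_M|.\tag{11}$$
Choose a slice $G=E_q$ such that the function $\delta(p)=d(E_p,G)$ has mean $\bar\delta\le s(E)$. By the triangle inequality, $\bar\delta\ge s(E)/2$.

Each $y\in N$ belongs to just one chamber of $G$. Applying the divergence theorem in each $M\times\{y\}$ therefore shows that
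$$\Big|\int_M\delta\,\operatorname{div}Z\Big|\le\int_\Sigma|Z|\,|\nu_M|$$
for smooth vector fields $Z$ compactly supported in the interior of $M$. Thus $\delta$ is a BV function, and the measure $|\nabla\delta|$ is at most the projection to $M$ of $|\nu_M|$ times area. Represent $\delta$ by its upper approximate limit, so that $\delta\ge t$ on the reduced boundary of $\{\delta>t\}$.

Put $\sigma=\delta+\bar\delta$. By the Cauchy–Schwarz inequality, on $\Sigma$,
$$1\ge\frac{|\nu_N|}{\sqrt{1+\sigma^2}}+\theta'(\sigma)\,|\nu_M|.$$
Integrate, and apply Corollary 3.2 to the slices $E_p$:
$$P(E)\ge I(V)-C\int_M\theta(\delta)+A,\qquad\text{where } A=\int_\Sigma\theta'(\sigma)\,|\nu_M|.\tag{12}$$

We bound $A$ below in two ways. By (11),
$$A\ge\frac h2\,\theta'(\bar\delta)\,\bar\delta\ge\frac h2\,\theta(\bar\delta).$$
Next, for $t\ge2\bar\delta$ the set $\{\delta>t\}$ fills at most half of $M$. So by the coarea formula,
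$$A\ge\int_0^\infty\theta'(t)\,P(\{\delta>t\})\,dt\ge h\int_{2\bar\delta}^\infty\theta'(t)\,|\{\delta>t\}|\,dt\ge h\int_M\theta(\delta)-4h\,\theta(\bar\delta).$$
Together these give $9A\ge h\int_M\theta(\delta)$. For $h\ge C_0=9(C+1)$, inequality (12) yields
$$P(E)\ge I(V)+\int_M\theta(\delta)\ge I(V)+\theta(\bar\delta)\ge I(V)+\theta(s(E)/2).$$
This is (10). Products with minimizing partitions of $N$ have perimeter $I(V)$, and the last assertion follows. ∎

We can now settle [M2, Conj. 3.13].

**3.4. Corollary.** *Let $M$ and $N$ be compact connected Riemannian manifolds, with $\dim N=n$, and let $\varepsilon M$ denote $M$ scaled by $\varepsilon$. There is a constant $C=C(M,N)$ such that for every $\varepsilon>0$ and every volume fraction between $C\varepsilon^n$ and $1-C\varepsilon^n$, the isoperimetric regions in $\varepsilon M\times N$ are exactly the products of $\varepsilon M$ with the isoperimetric regions in $N$ of the same volume fraction. The same holds if $N$ is an orbifold.*

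*Proof.* For $k=1$, all volumes are $K(N)$-admissible. For volume fraction $\lambda$ we have $R^n=\min(\lambda,1-\lambda)|N|$, and $h(\varepsilon M)=h(M)/\varepsilon$. Apply Theorem 3.3. ∎

*Remarks.* The order $\varepsilon^n$ cannot be improved. For closed $N$, the profile $I(V)$ is asymptotic to a constant times $V^{(n-1)/n}$ as $V\to0$. The product of a fixed half of $\varepsilon M$ with an isoperimetric region of volume $2V$ has volume $V$, and perimeter at most
$$\tfrac12I(2V)+CV/\varepsilon=\big(2^{-1/n}+o(1)\big)I(V)+CV/\varepsilon.$$
For $\varepsilon\le1$ and $V<c\,\varepsilon^n$, with $c$ small, this is less than $I(V)$.

The factor $M$ need not be small. The Cheeger constant of the unit sphere $\mathbf S^m$ is of order $\sqrt m$. So the conclusion also holds in $\mathbf S^m\times N$, for volume fractions between $C(N)\,m^{-n/2}$ and $1-C(N)\,m^{-n/2}$.

Because Theorem 3.3 is uniform for small volumes, it passes to Euclidean space. For $k=1$ the next corollary is the theorem of [G] and [RV], with a threshold depending on $M$ only through $h(M)$.

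**3.5. Corollary.** *Let $n\ge2$, and let $V_1,\dots,V_k$ be positive volumes with minimum $R^n$ and maximum at most $\Theta R^n$. If $h(M)\ge C(n,k,\Theta)/R$, then the minimizing clusters with volumes $V$ in $M\times\mathbf R^n$ are exactly the products of $M$ with the minimizing clusters in $\mathbf R^n$.*

*Proof.* Let $E$ be a cluster with volumes $V$ and finite perimeter. Assign everything outside $M\times[-L,L]^n$ to the exterior chamber. For suitable $L\to\infty$, the resulting clusters $E^L$ have
$$V^L\to V,\qquad s(E^L)\to s(E),\qquad P(E^L)\le P(E)+o(1).$$
Regard $E^L$ as a partition of $M\times T_L$, where $T_L$ is the cubical torus of side $3L$. These tori are scalings of a single manifold. Comparison with $k$ balls shows that $V^L$ is $K(n,k,\Theta)$-admissible for large $L$. Hence (10) applies, with one constant $C_0$.

Any cluster in $T_L$ with volumes $V^L$ can be cut open along suitable translates of the coordinate hyperplanes, adding only $O(1/L)$ to its perimeter. Adding small distant balls then corrects its volumes to $V$. Thus $\liminf I_{T_L}(V^L)\ge I_{\mathbf R^n}(V)$, and (10) holds for $E$ with the Euclidean profile. Minimizing clusters exist in $\mathbf R^n$ [Alm], and the corollary follows. ∎

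*Remark.* For $M=[0,\varepsilon]$ and $n=2$, this says that a least-area cluster of given volumes between sufficiently close parallel plates is the prism over a least-perimeter planar cluster. As usual, the area on the plates is not counted.

In a twisted bundle there are no horizontal slices. For regions, we can use instead the level sets of the fiber average.

**3.6. Theorem.** *Given $N$, there is a constant $C_0$ with the following property. Let $\pi:X\to N^\circ$ be a fiber bundle and a Riemannian submersion, whose fibers are closed connected minimal submanifolds with Cheeger constant at least $h$. If*
$$\min(\lambda,1-\lambda)\ge(C_0/h)^n,$$
*then the isoperimetric regions in $X$ of volume fraction $\lambda$ are exactly the preimages of those in $N$.*

*Proof.* Put $V=\lambda|N|$ and scale so that $R=1$. It suffices to prove the conclusion when the rescaled $h$ exceeds a constant depending only on $N$.

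Since the fibers are minimal, they all have the same volume, by which we divide. For the same reason, the horizontal lift of a vector field $Z$ on $N^\circ$ has divergence $(\operatorname{div}Z)\circ\pi$.

Let $E\subset X$ have volume $V$ and finite perimeter, and let $f(y)$ be the fraction of the fiber over $y$ that lies in $E$. By the divergence theorem, the horizontal part of the normal to $E$ controls the measure $|\nabla f|$. By the coarea formula, the vertical part measures the perimeter of $E$ within the fibers. Hence for any Borel function $\beta:N^\circ\to[0,1]$,
$$P(E)\ge\int_{N^\circ}\sqrt{1-\beta^2}\;d|\nabla f|+h\int_N\beta\,\min(f,1-f).\tag{13}$$

Let $S_t=\{f>t\}$, with $t$ uniformly distributed in $(0,1)$, so that $\mathbf E|S_t|=V$. Take $G=S_{1/2}$, and put
$$Y_t=\{\tfrac12<f\le t\}\ \text{ for } t>\tfrac12,\qquad Y_t=\{t\le f\le\tfrac12\}\ \text{ for } t\le\tfrac12.$$
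Let $\delta(t)=|Y_t|$, which equals $d(S_t,G)$ for almost all $t$, and let $\sigma(t)=\delta(t)+\mathbf E\delta$. Choose $\beta=\theta'(\sigma(f))$ where $f$ has an approximate limit, and $\beta=0$ elsewhere.

At a point of the reduced boundary of $S_t$, the approximate limit of $f$, if it exists, equals $t$. So by the coarea formula and Corollary 3.2, the first term of (13) is at least
$$\int_0^1\frac{P(S_t)}{\sqrt{1+\sigma(t)^2}}\,dt\ge I(V)-C\,\mathbf E\,\theta(\delta).$$

For the second term, note that $\min(f(y),1-f(y))$ is the measure of the set of $t\in(0,1)$ with $y\in Y_t$. Moreover, the part of $Y_t$ where $\delta(f)\le s$ has volume at most $s$. Therefore
$$\int_N\beta\min(f,1-f)\ge\int_0^1\!\int_{Y_t}\theta'(\delta(f))\,dy\,dt\ge\int_0^1\!\int_0^{\delta(t)}\theta'(s)\,ds\,dt=\mathbf E\,\theta(\delta).$$
Thus
$$P(E)\ge I(V)+(h-C)\,\mathbf E\,\theta(\delta).$$
If $h>C$ and $P(E)\le I(V)$, then $\delta=0$ almost everywhere. Hence $f$ takes only the values $0$ and $1$, and $E=\pi^{-1}(G)$. Since a preimage has the same perimeter as its image, the theorem follows. ∎

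*Remarks.* Scaling the fibers by $\varepsilon$ preserves their minimality. So Theorem 3.6 solves the isoperimetric problem, for volume fractions between $C\varepsilon^n$ and $1-C\varepsilon^n$, in the homogeneous metrics obtained by shrinking the fibers of
$$\mathbf S^7\to\mathbf S^4,\qquad \mathbf S^{15}\to\mathbf S^8,\qquad \mathbf{CP}^3\to\mathbf S^4,\qquad \mathbf{SO}_{n+1}\to\mathbf S^n.$$
The solutions are the preimages of round balls.

The theorem also applies to Seifert fibrations with geodesic fibers over an orbifold, since the exceptional fibers have codimension at least two and do not affect perimeter. With the fibers scaled by $\varepsilon$, consider a volume fraction which is small but at least $C\varepsilon^n$. By [M1, Thm. 3.4], an isoperimetric region is then the preimage of a region close to a metric ball about an orbifold point of highest order.
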